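\documentclass{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\one}{\mathbf{1}}

\title{Strategyproof Clustering beyond $k$-median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In strategic facility location, $n$ agents report their positions, a mechanism without payments opens $k$ facilities, and every agent wants to be close to one of them. For the $k$-median objective, randomized strategyproof mechanisms achieve a constant approximation with two facilities in every metric space (Lu, Sun, Wang, and Zhu, 2010) and with three facilities on the line (Aziz, Mackenzie, and Suzuki, 2026). For the $k$-means objective, a constant was known only for one facility.

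We prove that no strategyproof mechanism achieves a constant approximation for $k$-means. For every $k\ge 3$, the approximation factor of any randomized strategyproof mechanism is $\Omega(n^{1/22})$, even on the real line. The same bound holds for $k=2$ on a cycle with a half-line attached. More generally, in both settings, every moment of order $r>1$ of the $\ell_p$ norm of the distances must exceed the optimum by a factor polynomial in $n$, for every finite $p\ge 1$.

For two facilities, we show that the first moment behaves differently. A strategyproof version of $D^p$ sampling approximates the $\ell_p$ norm within $\frac{p}{p-1}\cdot 2^{O(p)}$ in expectation, for every $p>1$ and in every proper metric space. With $p=\Theta(\sqrt{\log n})$, it approximates the maximum cost within $2^{O(\sqrt{\log n})}$, improving on the previous bound of $O(n)$.
\end{abstract}

\section{Introduction}
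Facility location is the central example of approximate mechanism design without money \cite{PT13}. It is a clustering problem in which each data point is reported by an agent, and each agent wants a center as close as possible to her true position. A mechanism is strategyproof if no agent can lower her expected distance to the nearest center by lying. The question is how well the classical clustering objectives can be approximated under this constraint. For deterministic mechanisms the answer is discouraging, even on the line: the factor for the sum of distances is $\Omega(n)$ with two facilities \cite{LSWZ10}, and it is unbounded for anonymous mechanisms with three \cite{FT14}.

\paragraph{Sampling mechanisms.} Randomization overcomes these barriers. The Proportional mechanism of Lu et al.\ \cite{LSWZ10} opens one facility at a uniformly random agent, and a second one at an agent drawn with probability proportional to her distance from the first. It is strategyproof and gives a $4$-approximation for $2$-median in every metric space. Recently, Aziz et al.\ \cite{AMS26} obtained an $8$-approximation for $3$-median on the line by a related sampling rule (see also Jia \cite{Jia26}). To our knowledge, all earlier lower bounds for randomized strategyproof mechanisms in this model are small constants.

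\paragraph{Other objectives.} The Proportional mechanism is the case $p=1$ of $D^p$ sampling, in which a point is drawn with probability proportional to the $p$-th power of its distance to the current centers. The case $p=2$ is \texttt{$k$-means++} \cite{AV07}, so it is natural to ask whether $k$-means also has a good strategyproof mechanism. Feldman and Wilf \cite{FW13} introduced this objective to mechanism design, and showed that the best factor for one facility on the line is $3/2$. For general $k$ on the line, the Equal Cost mechanism of Fotakis and Tzamos \cite{FT16} gives $O(n)$, and we know of nothing better. There is a similar gap for the maximum cost. It has a constant approximation on the line \cite{PT13,FT16}, but for two facilities in a general metric space the best bound we know of is the $O(n)$ inherited from the Proportional mechanism.

\paragraph{Our contributions.} Our main result answers the question for $k$-means in the negative. For every $k\ge3$, a randomized strategyproof mechanism must lose a factor $n^{\Omega(1)}$ on the line, and in general metric spaces this already happens for $k=2$. The lower bound makes no assumption on the mechanism other than strategyproofness.

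The proof shows that the obstacle is the second moment: a strategyproof mechanism must occasionally return a very bad solution. We confirm this for two facilities by designing a mechanism whose \emph{expected} $\ell_p$ norm is within a constant factor of the optimum, for every fixed $p>1$. The same mechanism gives a factor $n^{o(1)}$ for the maximum cost. Formal statements are in Section~\ref{sec:results}.

\subsection{Further related works}
The $\ell_p$ objectives have been studied for one facility, on the line \cite{FSY17} and in higher dimension \cite{CLW26,Has26}. Procaccia et al.\ \cite{PWZ18} study the trade-off between approximation and variance, also for one facility. Constant lower bounds for the sum of distances with two facilities appear in \cite{LWZ09}; see \cite{MP26} for recent progress on that problem. Positive results for larger $k$ are known if agents can be forced to use a facility opened at their report \cite{FT13}, or if the instance is perturbation stable \cite{FP21}. Fotakis and Tzamos \cite{FT16} prove an impossibility result for agents whose own cost is exponential in the distance. In this paper, an agent's cost is always the distance itself. We refer to \cite{CFLLW21} for a survey.

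Our proofs reuse several known ideas. From \cite{LSWZ10} we take the random first facility, the idea of deterring a misreport by placing a facility beyond the reported point, and the argument that co-located agents cannot gain by lying together. We implement $D^p$ sampling with exponential clocks, as in \cite{ES06}. A threshold that grows geometrically is also the basis of the doubling algorithm for $k$-center \cite{CCFM04}.

\subsection{Preliminaries and notations}
Let $(\X,d)$ be a metric space. It is \emph{proper} if its closed balls are compact. Finite metric spaces, finite networks with continuous edges, and finite-dimensional normed spaces are all proper. A \emph{mechanism} maps each profile $(x_1,\dots,x_n)\in\X^n$ to a random multiset $F$ of $k$ points of $\X$. It is \emph{strategyproof} if, for every profile and every $i$, replacing the report of agent $i$ by another point does not decrease $\E[d(x_i,F)]$. We write
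\begin{equation*}
\cost_p(F):=\Big(\sum_{i=1}^n d(x_i,F)^p\Big)^{1/p},\qquad \cost_\infty(F):=\max_i d(x_i,F),
\end{equation*}
and $\OPT_p$ for the minimum of $\cost_p(F)$ over all $F$. For $r\ge1$, a mechanism has \emph{$(p,r)$-ratio} at most $C$ if, on every profile,
\begin{equation*}
\E\big[\cost_p(F)^r\big]^{1/r}\le C\cdot \OPT_p\ .
\end{equation*}
The approximation factor for $k$-median is the $(1,1)$-ratio, and for the maximum cost it is the $(\infty,1)$-ratio. For $k$-means, whose objective is $\E[\sum_i d(x_i,F)^2]$, it is the square of the $(2,2)$-ratio.

The \emph{lollipop} is the space obtained from $(-\infty,2]$ by gluing the points $0$ and $2$, with the shortest-path metric. It is a cycle of length $2$ with a half-line attached, and it is proper.

\section{Our Results}\label{sec:results}
Our main result is the following lower bound, proved in Section~\ref{sec:lower}.

\begin{theorem}\label{thm:lower}
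Fix reals $p\ge1$ and $r>1$. Let either $\X=\R$ and $k\ge3$, or let $\X$ be the lollipop and $k=2$. Every strategyproof mechanism for $n$ agents has $(p,r)$-ratio
\begin{equation*}
\Omega\Big(n^{\frac{r-1}{11pr}}\Big),
\end{equation*}
where the hidden constant depends only on $k$, $p$ and $r$. In particular, its approximation factor for $k$-means is $\Omega(n^{1/22})$.
\end{theorem}

Equal Cost \cite{FT16} always serves every agent within distance $2\,\OPT_\infty$, so its factor for $k$-means is at most $4n$. The best factor for $k$-means on the line is therefore $n^{\Theta(1)}$ for every fixed $k\ge 3$.

We complement the lower bound with a mechanism for the case $r=1$, analyzed in Section~\ref{sec:upper}.

\begin{theorem}\label{thm:upper}
For every proper metric space and every real $p>1$, there is a strategyproof mechanism for two facilities such that, on every profile,
\begin{equation*}
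\E[\cost_p(F)]\le \frac{p}{p-1}\cdot 2^{12p+38}\cdot\OPT_p\ .
\end{equation*}
\end{theorem}

\begin{corollary}\label{cor:max}
For every proper metric space, there is a strategyproof mechanism for two facilities whose expected maximum cost is at most $2^{O(\sqrt{\log n})}\cdot\OPT_\infty$.
\end{corollary}
\begin{proof}
We have $\cost_\infty\le\cost_p$ and $\OPT_p\le n^{1/p}\,\OPT_\infty$. Apply Theorem~\ref{thm:upper} with $p=\max\{2,\sqrt{\log_2 n}\}$.
\end{proof}

\subsection{Discussion on the parameters}
\paragraph{The moment $r$.} For two facilities and finite $p$, the picture is complete: a $(p,r)$-ratio independent of $n$ is achievable in all proper metric spaces if and only if $r=1$. (The case $p=r=1$ is the result of \cite{LSWZ10}.) Theorem~\ref{thm:lower} also applies to $p=1$. It shows that the guarantees of \cite{LSWZ10} and \cite{AMS26} cannot be strengthened, by any mechanism, to include a variance of $O(\OPT_1^2)$.

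\paragraph{The number of facilities $k$.} Theorem~\ref{thm:lower} does not cover two facilities on the line, and Theorem~\ref{thm:upper} does not cover $k\ge3$.

\paragraph{The dependence on $n$.} We did not optimize the exponent $1/22$ or the constants in Theorem~\ref{thm:upper}. We do not know whether the factor in Corollary~\ref{cor:max} must grow with $n$.

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}
Fix a strategyproof mechanism for $n$ agents with $(p,r)$-ratio at most $C$, where $C\ge1$. By Jensen's inequality, it also satisfies
\begin{equation}\label{eq:first}
\E[\cost_p(F)]\le C\cdot\OPT_p\ .
\end{equation}

\paragraph{The parameters.} Define $\tau$ and $\varepsilon$ by
\begin{equation}\label{eq:tau}
(16C^2)^r\,\tau^{r-1}=\frac14,\qquad \varepsilon:=\frac{1}{16\ln(1/\tau)}\ .
\end{equation}
Both are smaller than $1/16$. Let $m$, and then $N$, be the smallest integers such that
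\begin{equation}\label{eq:sizes}
\mu:=m^{1/p}\ge\frac{64C}{\tau^3},\qquad \nu:=N^{1/p}\ge\frac{16\mu}{\varepsilon\tau^2}\ .
\end{equation}
Finally, set $D:=\mu/(8C)$ and $\eta:=\mu/(4\nu)$. Note that $N\ge m$, $D\ge2$ and $\eta\le1/8$. We assume that $n>(k-1)N+m$ and derive a contradiction.

\paragraph{The instances.} Let $A:=\{0,2,\dots,2(k-2)\}$, and call its $k-1$ points \emph{posts}. In both spaces, the two ends of the interval $I:=(0,2)$ are posts (on the lollipop they are the same post). For $\rho\in(0,1/2]$, we place $m$ agents, the \emph{crowd}, at $\rho$. One further agent is the \emph{probe}. All other agents are placed on the posts, at least $N$ on each, in a way that does not depend on $\rho$. We consider two profiles.
\begin{enumerate}
\item In $P_\rho$, the probe is at $-D$. Opening $A\cup\{\rho\}$ or $A\cup\{-D\}$ shows that $\OPT_p\le\min\{D,\mu\rho\}$.
\item In $Q_\rho$, the probe is at $x_\rho:=1+\rho/2$, halfway between the crowd and the right end of $I$. Opening $A\cup\{\rho\}$ shows that $\OPT_p\le1$.
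\end{enumerate}
We write $\E_\rho$ for the expectation over the outcome on $P_\rho$.

\paragraph{Some intuition.} The posts are so heavy that they use up $k-1$ facilities. In $P_\rho$, the crowd and the probe compete for the last one. The bound on the $r$-th moment forces the crowd's chance of winning to vanish like $\rho^r$ as $\rho$ decreases. When this chance is superlinear in $\rho$, the crowd wants to overstate $\rho$, unless the mechanism deters it by placing the facility to the right of the reported point. But such a facility is useful to an agent at $x_\rho$. In $Q_\rho$ she is too light to obtain anything honestly, so she would report $-D$.

\subsection{The free facility}
For $\xi\in I$ and $y\in\X$, let $u_\xi(y):=d(\xi,A)-d(\xi,A\cup\{y\})$ be the distance that a facility at $y$ saves an agent at $\xi$. In both spaces, $d(\xi,A)=\min\{\xi,2-\xi\}$, and
\begin{equation*}
u_\xi(y)=\max\{0,\ d(\xi,A)-|\xi-y|\}\quad\text{if }y\in I,\qquad u_\xi(y)=0\quad\text{otherwise.}
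\end{equation*}
Given an outcome $F$, let $e:=\max_{a\in A}d(a,F)$. If $e<1$, then the posts have distinct nearest facilities, and we let $y$ be the one remaining facility. If $e\ge1$, we set $y:=0$. We track the expected saving of the crowd,
\begin{equation*}
V(\rho):=\E_\rho[u_\rho(y)]\ .
\end{equation*}

\begin{lemma}\label{lem:free}
For every $\xi\in I$, we have $\big|\,\E_\rho[d(\xi,F)]-d(\xi,A)+\E_\rho[u_\xi(y)]\,\big|\le\eta$.
\end{lemma}
\begin{proof}
We claim that $|d(\xi,F)-d(\xi,A\cup\{y\})|\le2e$. If $e<1$, this holds because $F$ is obtained from $A\cup\{y\}$ by moving each point by at most $e$. If $e\ge1$, it holds because both distances lie in $[0,1+e]$. Moreover $\nu e\le\cost_p(F)$, so \eqref{eq:first} gives $\E_\rho[2e]\le 2CD/\nu=\eta$.
\end{proof}

The next lemma is the only place where we use the $r$-th moment.

\begin{lemma}\label{lem:ends}
We have $V(1/2)\ge1/4$, and $V(\rho)\le\rho\,(16C^2\rho)^r$ for every $\rho\in(0,1/2]$.
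\end{lemma}
\begin{proof}
Since $\mu\, d(\rho,F)\le\cost_p(F)$, inequality \eqref{eq:first} gives $\E_\rho[d(\rho,F)]\le CD/\mu=1/8$. By Lemma~\ref{lem:free}, $V(1/2)\ge1/2-1/8-\eta\ge1/4$.

If $y\in I$, then $e<1$ and every facility is within distance $1$ of $A$. The probe is then at distance at least $D-1\ge D/2$ from $F$. By Markov's inequality, this has probability at most $(2C\mu\rho/D)^r=(16C^2\rho)^r$. The second claim follows because $u_\rho(y)\le\rho$, and $u_\rho(y)=0$ when $y\notin I$.
\end{proof}

\subsection{The incentives of the probe}
\begin{lemma}\label{lem:probe}
For every $\rho\in(0,1/2]$, we have $\E_\rho[u_{x_\rho}(y)]\le\eta+2C/(\mu\rho)$.
\end{lemma}
\begin{proof}
Let $F'$ be the outcome on $Q_\rho$, and let $e':=\max_{a\in A\cup\{\rho\}}d(a,F')$. Each of these $k$ points carries at least $m$ agents, so $\E[e']\le C/\mu$ by \eqref{eq:first}. We claim that
\begin{equation*}
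d(x_\rho,F')\ge d(x_\rho,A)-2e'/\rho\ .
\end{equation*}
If $e'\ge\rho/2$, the right-hand side is negative. Suppose that $e'<\rho/2$. The $k$ points of $A\cup\{\rho\}$ are at least $\rho$ apart, so their nearest facilities are distinct. Hence every facility is within $e'$ of $A\cup\{\rho\}$. The claim follows because $d(x_\rho,A\cup\{\rho\})=1-\rho/2=d(x_\rho,A)$.

If the probe in $Q_\rho$ reports $-D$, the profile becomes $P_\rho$. Strategyproofness and Lemma~\ref{lem:free} therefore give
\begin{equation*}
d(x_\rho,A)-\frac{2C}{\mu\rho}\le\E[d(x_\rho,F')]\le\E_\rho[d(x_\rho,F)]\le d(x_\rho,A)-\E_\rho[u_{x_\rho}(y)]+\eta\ .\qedhere
\end{equation*}
\end{proof}

\subsection{The incentives of the crowd}
\begin{lemma}\label{lem:crowd}
Let $\delta:=\tau^2/16$. For every $\rho\in[\tau,1/2]$, we have
\begin{equation*}
V((1-\varepsilon)\rho)\ge(1-2\varepsilon)V(\rho)-2\varepsilon\delta\ .
\end{equation*}
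\end{lemma}
\begin{proof}
Let $\rho':=(1-\varepsilon)\rho$. Starting from $P_{\rho'}$, move the agents of the crowd from $\rho'$ to $\rho$ one at a time. Each step is a misreport by an agent located at $\rho'$, so it does not decrease $\E[d(\rho',F)]$. Applying Lemma~\ref{lem:free} to the first and last profiles, we get
\begin{equation}\label{eq:hybrid}
V(\rho')\ge\E_\rho[u_{\rho'}(y)]-2\eta\ .
\end{equation}
Next, we show that for every $y\in\X$,
\begin{equation}\label{eq:pointwise}
u_{\rho'}(y)\ge(1-2\varepsilon)\,u_\rho(y)-2\varepsilon\, u_{x_\rho}(y)\ .
\end{equation}
This is clear if $u_\rho(y)=0$, so assume that $0<y<2\rho$. If $y\le\rho$, then $u_\rho(y)=y$ and $u_{\rho'}(y)\ge\min\{y,2\rho'-y\}\ge(1-2\varepsilon)y$. If $y>\rho$, then $u_\rho(y)=2\rho-y$, and $u_{x_\rho}(y)=y-\rho$ because $y<x_\rho$. In this case,
\begin{equation*}
u_{\rho'}(y)\ge2\rho'-y=(1-2\varepsilon)(2\rho-y)-2\varepsilon(y-\rho)\ .
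\end{equation*}
This proves \eqref{eq:pointwise}. Combining it with \eqref{eq:hybrid} and Lemma~\ref{lem:probe} yields
\begin{equation*}
V(\rho')\ge(1-2\varepsilon)V(\rho)-2\varepsilon\Big(\frac{2C}{\mu\tau}+\frac{2\eta}{\varepsilon}\Big)\ .
\end{equation*}
By \eqref{eq:sizes}, each of the two terms in the last parentheses is at most $\tau^2/32$.
\end{proof}

\subsection{Putting it together}
Let $\rho_j:=(1-\varepsilon)^j/2$, and let $J$ be the first index with $\rho_J\le\tau$. Then $\rho_J\ge\tau/2$, so $\exp(-\varepsilon J)\ge\tau$, and hence $4\varepsilon^2J\le4\varepsilon\ln(1/\tau)=1/4$. Since $1-2\varepsilon\ge(1-\varepsilon)^2(1-4\varepsilon^2)$, we obtain
\begin{equation*}
(1-2\varepsilon)^J\ge(2\rho_J)^2\,(1-4\varepsilon^2J)\ge3\rho_J^2\ .
\end{equation*}
We apply Lemma~\ref{lem:crowd} $J$ times, starting from $V(\rho_0)\ge1/4$. The error terms form a geometric series with sum at most $\delta$, and $\delta\le\rho_J^2/4$. Therefore
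\begin{equation*}
V(\rho_J)\ge\frac34\rho_J^2-\delta\ge\frac12\rho_J^2\ .
\end{equation*}
On the other hand, Lemma~\ref{lem:ends} and \eqref{eq:tau} give $V(\rho_J)\le\rho_J^2\,(16C^2)^r\tau^{r-1}=\rho_J^2/4$, a contradiction.

We conclude that $n\le(k-1)N+m\le k\nu^p$. By \eqref{eq:tau} we have $1/\tau=O(C^{2r/(r-1)})$, and so by \eqref{eq:sizes},
\begin{equation*}
\nu=O\big(C\tau^{-5}\ln(1/\tau)\big)=O\big(C^{(11r-1)/(r-1)}\ln(2C)\big)=O\big(C^{11r/(r-1)}\big)\ .
\end{equation*}
Thus $n=O(C^{11pr/(r-1)})$, which proves Theorem~\ref{thm:lower}.

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}
The notation of this section is independent of that of Section~\ref{sec:lower}. Fix $p>1$, and let
\begin{equation*}
K:=2^{6p+14},\qquad H(z):=\min\Big\{1,\ \sqrt{K/z},\ K^2/z\Big\},\qquad H(0):=1\ .
\end{equation*}
Then $H=1$ on $[0,K]$, and $zH(z)$ is nondecreasing. The function $t\mapsto\ln H(\exp t)$ is concave and vanishes at $0$, so
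\begin{equation}\label{eq:submult}
H(ab)\le H(a)H(b)\qquad\text{for all }a,b\ge1\ .
\end{equation}

\paragraph{The mechanism.} Choose an agent uniformly at random, the \emph{anchor}, and open the first facility at her report $o$. We write $|x|:=d(x,o)$, and let $u_x(y):=\max\{0,|x|-d(x,y)\}$ be the saving of an agent at $x$ from a second facility at $y$. By the triangle inequality,
\begin{equation}\label{eq:saving}
u_x(y)\le\min\{|x|,|y|\}\qquad\text{and}\qquad u_x(y)\le\max\{0,\,2|x|-|y|\}\ .
\end{equation}
The second facility is chosen as follows.
\begin{enumerate}
\item For each agent $j$ other than the anchor, draw an exponential variable $U_j$ of mean $1$, and a variable $Z_j\ge K$ with $\Prob[Z_j\ge z]=H(z)$, all independently. The \emph{weight} of $j$ is $W_j:=U_j^{-1/p}$, and her \emph{score} is $s_j:=W_j|x_j|$.
\item Start with the \emph{threshold} $T:=0$, and scan these agents by decreasing weight. Skip $j$ if $s_j\le T$. Otherwise $j$ \emph{enters}, and we do the following.
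\begin{enumerate}
\item If $|x_j|\ge2T/W_j$, her \emph{proposal} is $y_j:=x_j$. Otherwise, $y_j$ maximizes $|y|\cdot u_{x_j}(y)$ subject to $|y|\ge2T/W_j$. If no such point gives a positive value, then $y_j:=o$.\footnote{The maximum is attained because $\X$ is proper. Ties are broken by any fixed measurable rule.}
\item Her \emph{level} is $L_j:=\max\{s_j,4T\}$, and the threshold becomes $T:=Z_jL_j$.
\end{enumerate}
\item If $j$ is the last agent to enter, open the second facility at $y_j$ with probability $W_j|y_j|/L_j$. In all other cases, open it at $o$.
\end{enumerate}

The following facts are used throughout. The first one shows that the probability in step~3 is at most $1$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] If $j$ enters when the threshold is $T$, then $L_j=\max\{W_j|y_j|,4T\}$. Moreover $|y_j|\le2|x_j|$ and $s_j\le L_j<4s_j$, and either $y_j=o$ or $|y_j|\ge2T/W_j$.
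\item[(b)] The threshold never decreases, and it is at least the score of every agent scanned so far. The levels of successive entrants grow by a factor of at least $4K$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $|x_j|<2T/W_j$, then $L_j=4T$, and \eqref{eq:saving} gives $|y_j|\le2|x_j|<4T/W_j$. All the other claims follow directly from the definitions, using $s_j>T$ and $Z_j\ge K$.
\end{proof}

\paragraph{Some intuition.} The agent with the largest score is a $D^p$ sample. Opening a facility at her report is not strategyproof, because her chance of being sampled can grow like the $p$-th power of her reported distance. In our mechanism, an agent who barely passes the threshold must propose a point so far out that it saves her almost nothing. Once she has entered, the heavy tail of $Z_j$ makes her chance of remaining the last entrant grow at most linearly in her distance. One temptation remains: by entering, an agent destroys the previous proposal, which may have been useful to her. That proposal is $K$ times closer to $o$ than she is. The small gain from keeping it is outweighed by what a lie costs her when her weight happens to be a few times larger.

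\subsection{The only possible gain from lying}\label{sec:gain}
We prove strategyproofness for every fixed anchor. Fix an agent $i$ with true position $x$, a false report $x'$, and the reports of the others. Let $R:=|x|$ and $R':=|x'|$. If $i$ is the anchor or $R=0$, then her truthful cost is zero, so we exclude these cases. Her cost is $R$ minus her saving. We use the same random variables in the truthful run and in the deviating run.

Write $W:=W_i$, and let $M$ be the largest score of the other agents ($0$ if there are none). In this subsection, we condition on all weights and on the variables $Z_j$ of the agents scanned before $i$. This determines the threshold $T$ at the turn of $i$. It also determines the expected saving $v$ that $i$ would get if nobody entered from her turn on.

Let $S(L):=H(M/L)$. By Lemma~\ref{lem:basic}(b), an entrant of level $L$ is the last one with probability at most $S(L)$, with equality if the entrant is $i$. Define $\varphi(0,t):=0$ and, for $a>0$,
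\begin{equation*}
\varphi(a,t):=a\cdot\frac{S(\max\{a,4t\})}{\max\{a,4t\}}\ .
\end{equation*}
The function $S(L)$ is nondecreasing and $S(L)/L$ is nonincreasing. Hence $\varphi$ is nondecreasing in $a$ and nonincreasing in $t$, and $\varphi(a,t)/a$ is nonincreasing in $a$. We compare both runs with
\begin{equation*}
B:=\sup\big\{u_x(y)\,\varphi(W|y|,T)\ :\ y=o\text{ or }|y|\ge2T/W\big\}\ .
\end{equation*}
We also use the following consequence of Lemma~\ref{lem:basic}(a) and \eqref{eq:saving}.
\begin{quote}
$(\ast)$ If $i$ or a later agent enters when the threshold is at least $WR$, then her proposal is $o$ or is at distance at least $2R$ from $o$, so it saves $i$ nothing.
\end{quote}

\begin{lemma}\label{lem:truth}
If $WR\le T$, then $B=0$. If $WR>T$, then the expected saving of $i$ in the truthful run is $B$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:saving}. If $WR>T$, then $i$ enters and raises the threshold above $WR$. By $(\ast)$ and Lemma~\ref{lem:basic}(a), her expected saving is $u_x(y_i)\varphi(W|y_i|,T)$. It remains to check that $y_i$ attains the supremum.

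Suppose that $R\ge2T/W$, so that $y_i=x$. A point with $|y|\le R$ is no better than $x$ in either factor. If $|y|=R+t$ with $0<t<R$, then
\begin{equation*}
u_x(y)\,\varphi(W|y|,T)\le(R-t)\Big(1+\frac tR\Big)\varphi(WR,T)\le R\,\varphi(WR,T)\ .
\end{equation*}
Points with $|y|\ge 2R$ save nothing.

Suppose that $R<2T/W$. Every $y$ with $u_x(y)>0$ has $W|y|<2WR<4T$. For these points $\varphi(W|y|,T)$ is proportional to $|y|$, so $y_i$ is optimal by its definition.
\end{proof}

\begin{lemma}\label{lem:future}
In either run, condition on the history up to a moment at which an agent $j$ enters, where $j$ is $i$ or a later agent, and $Z_j$ is not yet revealed. Then the expected saving of $i$ is at most $B$.
\end{lemma}
\begin{proof}
We use backward induction on the position of $j$ in the scan. Let $T_j\ge T$ be the threshold when $j$ enters. Since $W_j\le W$, the point $y_j$ is admissible in the definition of $B$. Its contribution to the expected saving is at most
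\begin{equation*}
u_x(y_j)\,\varphi(W_j|y_j|,T_j)\le u_x(y_j)\,\varphi(W|y_j|,T)\le B\ .
\end{equation*}
If $KL_j\ge WR$, later proposals contribute nothing by $(\ast)$, and we are done.

Otherwise $WR>KL_j\ge4T$, and taking $y=x$ shows that $B\ge R\,S(WR)$. If $M\le WR$, then $B\ge R$, which bounds every saving. So assume that $a:=M/(WR)>1$, and let $b:=WR/L_j>1$. By \eqref{eq:submult}, the contribution of $y_j$ is at most
\begin{equation*}
R\,S(L_j)=R\,H(ab)\le R\,H(a)H(b)\le B\,H(b)\ .
\end{equation*}
By $(\ast)$, later proposals contribute only if $Z_j<b$. By induction, they contribute at most $B\,(1-H(b))$. The two bounds add up to $B$.
\end{proof}

Let $\Delta$ be the conditional expected saving in the truthful run minus that in the deviating run. Define
\begin{equation*}
\mathcal B:=\big\{\max\{M,WR'\}\le T<WR\big\},\qquad G:=v\cdot\one_{\mathcal B},\qquad \mathcal E:=\big\{WR\ge4\max\{M,T\}\big\}\ .
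\end{equation*}

\begin{lemma}\label{lem:delta}
We have $\Delta\ge\Delta\one_{\mathcal E}-G$. On $\mathcal B$, we have $v<R/K$. On $\mathcal E$, the truthful run saves $R$ with certainty, and so $\Delta\ge0$.
\end{lemma}
\begin{proof}
If $\max\{M,WR'\}>T$, then $i$ or a later agent enters in the deviating run, and Lemmas~\ref{lem:truth} and~\ref{lem:future} give $\Delta\ge0$. Otherwise, the deviating run saves $v$. If moreover $WR\le T$, then the truthful run saves $v$ as well. Hence $\Delta\ge-G$, which implies the first claim.

On $\mathcal B$, let $j$ be the last entrant before $i$ (if there is none, then $v=0$). We have $v\le|y_j|\le L_j/W_j\le T/(KW)<R/K$. On $\mathcal E$, a truthful agent $i$ enters with proposal $x$ and level $WR$, and nobody enters after her.
\end{proof}

\subsection{The loss outweighs the gain}
By Lemma~\ref{lem:delta}, strategyproofness follows from the inequality
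\begin{equation}\label{eq:goal}
\E[G]\le\E[\Delta\one_{\mathcal E}]\ .
\end{equation}
If $R'\ge R$, then $\mathcal B$ is empty and \eqref{eq:goal} holds. The next two lemmas treat the remaining cases.

\begin{lemma}\label{lem:small}
Inequality \eqref{eq:goal} holds if $R/2\le R'<R$.
\end{lemma}
\begin{proof}
On $\mathcal E$ we have $WR'\ge2\max\{M,T\}$. In the deviating run, $i$ then proposes $x'$ and is the last entrant, so she saves at most $R'$. Hence $\E[\Delta\one_{\mathcal E}]\ge(R-R')\,\Prob[\mathcal E]$.

Now condition on all the variables of the other agents, and let $T^*$ be the final threshold of the scan without $i$. We always have $T^*\ge\max\{M,T\}$. On $\mathcal B$ we have $T=T^*$, since no other agent can enter once $T\ge M$. If $T^*=0$, then $\mathcal B$ is empty. Otherwise, let $a:=(R/T^*)^p$. The event $\mathcal B$ implies $(R'/R)^p\,a\le U_i<a$, and $U_i\le4^{-p}a$ implies $\mathcal E$. Since the density of $U_i$ is decreasing,
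\begin{equation*}
\Prob[\mathcal B]\le\big(1-(R'/R)^p\big)\,\Prob[U_i<a]\le p\,\frac{R-R'}{R}\cdot4^p\,\Prob[\mathcal E]\ .
\end{equation*}
Removing the conditioning, we get $\E[G]\le(p4^p/K)(R-R')\,\Prob[\mathcal E]$, and $K\ge p4^p$.
\end{proof}

\begin{lemma}\label{lem:large}
Inequality \eqref{eq:goal} holds if $R'<R/2$.
\end{lemma}
\begin{proof}
Condition on the weights of the other agents. Let $g(\omega):=\E[G\mid W=\omega]$ and $\ell(\omega):=\E[\Delta\one_{\mathcal E}\mid W=\omega]\ge0$. Multiplying $W$ by $8$ amounts to dividing $U_i$ by $8^p$, so a change of variables gives $\E[\ell(8W)]\le8^p\,\E[\ell(W)]$. It therefore suffices to show that $g(\omega)\le8^{-p}\ell(8\omega)$ for almost every $\omega$.

Fix $\omega$, and condition further on the variables $Z_j$ of the agents of weight larger than $8\omega$. Let $T_0$ be the threshold after these agents, and let $g$ and $\ell$ be the conditional values of $g(\omega)$ and $\ell(8\omega)$. We may assume that $g>0$, which implies $\max\{M,T_0\}<\omega R$. So $\mathcal E$ holds when $W=8\omega$, and the truthful run then saves $R$. If $i$ enters in the deviating run with $W=8\omega$, then by Lemma~\ref{lem:basic}(a),
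\begin{equation}\label{eq:half}
|y_i|\le\max\{R',\,4T_0/(8\omega)\}\le R/2\ .
\end{equation}

Suppose first that $T_0\ge M$. Then no other agent enters later, and $v$ is the same for $W=\omega$ and for $W=8\omega$. We have $g=v<R/K$, while $\ell\ge R/2$ by \eqref{eq:half}. This settles the case, and from now on we assume that $T_0<M$.

Consider the scan of the other agents. Let $P$ be its longest prefix in which all weights exceed $\omega$ and all scores are at most $\omega R/K$. If $\mathcal B$ holds with $W=\omega$, then $T\ge M>T_0$. The last entrant $j$ before $i$ then has weight below $8\omega$, and satisfies
\begin{equation*}
Z_jL_j=T\ge M\qquad\text{and}\qquad T_0<s_j\le L_j\le T/K<\omega R/K\ .
\end{equation*}
All earlier scores are smaller than $s_j$, so $j\in P$. Let $m$ be the largest score in $P$, and let $\lambda:=M/m\ge1$. Since $g>0$, we have $m>T_0$. Since $m\le\omega R/K$ and $m=M/\lambda<\omega R/\lambda$, every proposal $y$ of an agent of $P$ satisfies, in any run,
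\begin{equation}\label{eq:tiny}
|y|\le\frac{2m}{\omega}\le\frac{2R}{\max\{K,\lambda\}}\ .
\end{equation}

\emph{Upper bound on $g$.} An entrant $j$ has $Z_jL_j\ge M$ with conditional probability at most $K^2L_j/M$. By Lemma~\ref{lem:basic}, the levels of the entrants in $P$ sum to at most $8m$. Hence $\mathcal B$ has probability at most $8K^2/\lambda$, and by \eqref{eq:tiny},
\begin{equation}\label{eq:g}
g\le\frac{2R}{\max\{K,\lambda\}}\cdot\min\Big\{1,\frac{8K^2}{\lambda}\Big\}\ .
\end{equation}

\emph{Lower bound on $\ell$.} Consider the deviating run with $W=8\omega$. Call an agent \emph{early} if she is $i$, or if she belongs to $P$ and is scanned after $i$. Once $P$ has been scanned, the threshold is at least $m>T_0$. So some early entrant $j$ has $Z_jL_j\ge m$. The probability that an early entrant with $L_j<m/(16K)$ achieves this is at most the expectation of $\sum_j\sqrt{KL_j/m}$, where the sum is over such entrants. This sum is at most $\frac14\sum_{t\ge0}(4K)^{-t/2}\le\frac12$.

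Thus, with probability at least $1/2$, some early entrant has level at least $m/(16K)$. The first such entrant raises the threshold to at least $M$ with conditional probability at least $H(16K\lambda)$. She is then the last entrant, and $i$ saves at most $R/2$ by \eqref{eq:half} and \eqref{eq:tiny}. Therefore
\begin{equation}\label{eq:l}
\ell\ge\frac R4\,H(16K\lambda)\ge\frac R{64}\min\Big\{\frac1{\sqrt\lambda},\frac K\lambda\Big\}\ .
\end{equation}

If $\lambda\le K^2$, then \eqref{eq:g} and \eqref{eq:l} give $g/\ell\le128\sqrt\lambda/\max\{K,\lambda\}\le128/\sqrt K=8^{-p}$. If $\lambda>K^2$, they give $g/\ell\le1024K/\lambda\le1024/K\le8^{-p}$.
\end{proof}

\subsection{The cost of the mechanism}
Fix an optimal solution. Given the anchor, name its clusters $C_1,C_2$ and their centers $c_1,c_2$ so that the anchor belongs to $C_1$. Let
\begin{equation*}
\Lambda:=\Big(\sum_{j\in C_1}|x_j|^p+\sum_{j\in C_2}d(x_j,c_2)^p\Big)^{1/p}
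\end{equation*}
be the cost of this clustering when $c_1$ is replaced by $o$.

\begin{lemma}\label{lem:cost}
Given the anchor, we have $\E[\cost_p(F)]\le400K^2\frac{p}{p-1}\Lambda$.
\end{lemma}
\begin{proof}
Let $\Phi:=|C_2|^{1/p}\,|c_2|$. By Minkowski's inequality,
\begin{equation}\label{eq:mink}
\cost_p(F)\le\Lambda+|C_2|^{1/p}\,d(c_2,F)\le\Lambda+\Phi\ .
\end{equation}
So we may assume that $\Phi>4\Lambda$. Let $Q:=\{j\in C_2: d(x_j,c_2)\le|c_2|/2\}$. By Markov's inequality, $|C_2\setminus Q|\le(2\Lambda/|c_2|)^p\le|C_2|/2$. Let $q$ be the first agent of $Q$ in the scan. She is uniformly distributed in $Q$, so by Jensen's inequality,
\begin{equation}\label{eq:success}
\E\big[|C_2|^{1/p}\,d(x_q,c_2)\big]\le(|C_2|/|Q|)^{1/p}\Lambda\le2\Lambda\ .
\end{equation}

We now bound the probability that $x_q\notin F$. Condition on the weights, and let $\sigma$ be the largest score outside $Q$ ($0$ if there is none). The levels of the entrants before $q$ sum to at most $8\sigma$. Since $H(z)\le K^2/z$, the threshold at the turn of $q$ exceeds $s_q/4$ with probability at most $32K^2\sigma/s_q$. Suppose that it does not, and that $\sigma\le s_q$. Then $q$ enters with proposal $x_q$ and level $s_q$. All scores in $Q$ are at most $3s_q$, so nobody enters after her, and $x_q\in F$. Hence the conditional probability that $x_q\notin F$ is at most $32K^2\sigma/s_q$, a bound which is trivial when $\sigma>s_q$.

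The variables $\sigma$ and $s_q$ are independent. Every $j\in C_2\setminus Q$ has $|x_j|\le3d(x_j,c_2)$, so $\sum_{j\notin Q}|x_j|^p\le(3\Lambda)^p$. The variable $\sigma^{-p}=\min_{j\notin Q}U_j/|x_j|^p$ is exponential with this sum as its rate, and therefore
\begin{equation*}
\E[\sigma]\le3\Lambda\,\Gamma(1-1/p)\le\frac{3p}{p-1}\Lambda\ .
\end{equation*}
Also $|x_q|\ge|c_2|/2$ and $\E[U_q]=1/|Q|$, so $\E[1/s_q]\le2|Q|^{-1/p}/|c_2|\le4/\Phi$. It follows that
\begin{equation*}
\Prob[x_q\notin F]\le384K^2\,\frac{p}{p-1}\cdot\frac\Lambda\Phi\ .
\end{equation*}
By \eqref{eq:mink} and \eqref{eq:success}, we have $\E[\cost_p(F)]\le3\Lambda+\Phi\cdot\Prob[x_q\notin F]$, and the lemma follows.
\end{proof}

\subsection{Putting it together}
Lemmas~\ref{lem:delta}, \ref{lem:small} and~\ref{lem:large} show that the mechanism is strategyproof. For the cost, Minkowski's inequality gives $\Lambda\le\OPT_p+|C_1|^{1/p}\,d(o,c_1)$. The anchor is uniform and $|C_1|\le n$, so $\E[|C_1|\,d(o,c_1)^p]\le\OPT_p^p$. By Jensen's inequality, $\E[\Lambda]\le2\,\OPT_p$. Lemma~\ref{lem:cost} now yields
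\begin{equation*}
\E[\cost_p(F)]\le800K^2\,\frac{p}{p-1}\,\OPT_p\le\frac{p}{p-1}\cdot2^{12p+38}\cdot\OPT_p\ ,
\end{equation*}
which proves Theorem~\ref{thm:upper}.

\end{document}
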